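# Comparison with a contracted Gaussian matrix for the maximum eigenvalue of an independent sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tropp showed that the maximum eigenvalue of a sum of independent random matrices, each bounded above, is at most that of the matching Gaussian matrix, plus an error that grows like the square root of the Gaussian fluctuation. We improve both terms under the same one-sided hypothesis. The Gaussian matrix can be contracted toward its mean, at a quadratic cost whose constant is sharp. The error is a power of $\log d$ times the sum of the weak standard deviation and the upper bound on the summands. The resulting inequality stays accurate outside the universality regime; for example, it yields the full Bai–Yin lower edge.

## 1. Main results

A Gaussian matrix with the right covariance is a good model for a sum of small independent matrices. When the summands are only bounded above, the model can be poor. Their negative eigenvalues may be huge, and the maximum eigenvalue of the sum may lie far below the Gaussian prediction. This paper gives a comparison that accounts for this effect.

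### 1.1. The independent sum model and its Gaussian proxy

Let $W_1,\dots,W_n$ be independent, centered, self-adjoint random matrices, real or complex, of dimension $d\ge2$, with $\mathbb E\|W_i\|^2<\infty$. Let $X_1,\dots,X_n$ be independent centered Gaussian matrices with the same respective covariances. For a deterministic self-adjoint $A$, put
$$Y=A+\sum_iW_i,\qquad X=\sum_iX_i,\qquad Z=A+X.$$
The *matrix fluctuation* and the *weak variance* are
$$\phi=\mathbb E\lambda_{\max}(X),\qquad \sigma_*^2=\sup_{\|u\|=1}\operatorname{Var}[u^*Xu].$$
If $\lambda_{\max}(W_i)\le R$ for all $i$, Tropp's theorem [13, Thm. 1.1] states that
$$\mathbb E\lambda_{\max}(Y)\le\mathbb E\lambda_{\max}(Z)+\sqrt{(\tfrac13R\phi+\sigma_*^2)\,2\log d}+\tfrac13R\log d.\tag{1.1}$$

### 1.2. Comparison: Contracted Gaussian proxy

**Theorem 1.1 (Comparison: Maximum eigenvalue).** *Assume $\lambda_{\max}(W_i)\le R$ for all $i$. For every $\beta\in[0,1]$ and $\varepsilon\in(0,1]$,*
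$$\mathbb E\lambda_{\max}(Y)\le\mathbb E\lambda_{\max}\big(A+(1-\beta)X\big)+(1+\varepsilon)\beta^2nR+C\varepsilon^{-5}(\sigma_*+R)\log^7d,$$
*where $C$ is a universal constant.*

The choice $\beta=0$ removes $\phi$ from the error in (1.1). Optimizing $\beta$ gives more. If $A=0$ and $\phi\le2nR$, then
$$\mathbb E\lambda_{\max}(Y)\le\phi-\frac{\phi^2}{4(1+\varepsilon)nR}+C\varepsilon^{-5}(\sigma_*+R)\log^7d.$$
The correction that depends on $\phi$ is now negative. The coefficient $1+\varepsilon$ cannot be replaced by any number below one (Section 3.1).

### 1.3. Comparison: Tails and unbounded summands

**Theorem 1.2 (Comparison: Upper tail).** *Assume $\lambda_{\max}(W_i)\le R$ for all $i$. For $r\ge0$, set $\tau=\log^7(d+r)+r\log(d+r)$. Then*
$$\mathbb P\big\{\lambda_{\max}(Y)>\mathbb E\lambda_{\max}(Z)+C\sigma_*\sqrt\tau+CR\tau\big\}\le e^{-r}.$$

**Corollary 1.3 (Comparison: Expectation bounds).**

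*(a) With no boundedness assumption, let $M=\mathbb E\max_i\lambda_{\max}(W_i)_+$. Then*
$$\mathbb E\lambda_{\max}(Y)\le\mathbb E\lambda_{\max}(Z)+C\sigma_*\log^{7/2}d+CM\log^7d.$$

*(b) If $\lambda_{\max}(W_i)\le R$ and all the $W_i$ have the same covariance, then*
$$\mathbb E\lambda_{\max}(Y)\le\mathbb E\lambda_{\max}(Z)+\sigma_*\big(\sqrt{2\log d}+C\big)+CR\log^{14}d.$$

### 1.4. Comparison: Exact cost of contraction

With a larger error, we can take $\varepsilon=0$, allow matrix upper bounds, and contract each summand separately.

**Theorem 1.4 (Comparison: Matrix upper bounds).** *Assume $W_i\preccurlyeq B_i\preccurlyeq R\mathbf I$ with $B_i$ deterministic, and let $\phi_Y=\mathbb E\lambda_{\max}(Y-A)$. For all $\beta_1,\dots,\beta_n\in[0,1]$,*
$$\mathbb E\lambda_{\max}(Y)\le\mathbb E\lambda_{\max}\Big(A+\sum_i\beta_i^2B_i+\sum_i(1-\beta_i)X_i\Big)+\sqrt{R\phi_Y\log d}+2(\sigma_*^2\phi_Y\log d)^{1/3}.$$

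Bounds for the minimum eigenvalue and the spectral norm follow by negation and by self-adjoint dilation.

### 1.5. Remarks

**What remains open.** For $\beta=0$, the ideal error is $C(\sigma_*\sqrt{\log d}+R\log d)$. We reach it only up to powers of $\log d$, so (1.1) can still be better when $\phi$ is small. Neither term of the ideal error can be dropped, as two Poisson limits of independent sums show.

- Let $Y$ be diagonal with independent centered Poisson entries of variance $\delta\log d$, where $\delta$ is small and $R=1$. Then $\mathbb E\lambda_{\max}(Y)\gtrsim\log d/\log(1/\delta)$ for large $d$. Both $\phi$ and $\sigma_*\sqrt{\log d}$ are $O(\sqrt\delta\log d)$.
- Let $Y=\operatorname{diag}(\delta-P,-1/2)$, with $P$ Poisson of mean $\delta$. Here $R$ is arbitrarily small, while $\mathbb E\lambda_{\max}(Y)\sim\delta/2$ and $\mathbb E\lambda_{\max}(Z)=o(\delta)$. For fixed small $\delta$, Kronecker sums of independent copies have a gap of order $\sigma_*\sqrt{\log d}$.

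**One-sided bounds do not give concentration.** Let $d=2n^2$ and $W_i=\delta_i(\mathbf I-2n\Pi_i)$. Here the $\delta_i$ are fair Bernoulli variables and the $\Pi_i$ are uniformly random complex projections of rank $n$. Then $R=1$ and $\sigma_*\le1$. Yet $\lambda_{\max}(\sum W_i)=\sum\delta_i$ fluctuates on the scale $d^{1/4}$. So Theorem 1.2 has no two-sided analogue under our hypothesis.

### 1.6. Related work

The closest result is (1.1), which comes from Lindeberg's method and Stahl's theorem [11]. A related comparison for positive-semidefinite sums appears in [14]. Brailovskaya and van Handel [4] prove a two-sided comparison when $\|W_i\|\le R$. Their error contains the term $(R\|\mathbb EX^2\|\log^2d)^{1/3}$. None of these results reduces the variance of the Gaussian model.

Our exchange step adapts Tropp's. It uses Heinävaara's extension [8] of Stahl's theorem, as suggested in [13]. The truncation argument follows [4, 13].

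We also represent random matrices by deterministic operators. This viewpoint has recently been used for norm bounds by Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [2] and by Heidary [7]. It is classical in quantum probability that skewness enters such representations linearly [9]. Proposition 4.8 is modeled on Bernstein's theorem that functions with nonnegative even derivatives are analytic; see [3]. The Gaussian substitution in Section 5.1 is the one used in invariance principles [10].

### 1.7. Notation

We abbreviate $\lambda=\lambda_{\max}$ and identify scalars with multiples of $\mathbf I$. The letter $C$ denotes universal constants. For $I\subset\{1,\dots,n\}$, write
$$X_I=\sum_{i\in I}X_i,\qquad\mu_I(A)=\mathbb E\lambda(A+X_I)\ge\lambda(A).$$

## 2. Gaussian random matrices

We use two standard facts; see [13, Sec. 2].

**Fact 2.1 (Concentration).** If $f$ is 1-Lipschitz for the spectral norm, then $\log\mathbb Ee^{\theta(f(X)-\mathbb Ef(X))}\le\theta^2\sigma_*^2/2$ for all real $\theta$.

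**Fact 2.2 (Monotonicity).** Increasing the covariance of a Gaussian matrix, with its mean fixed, does not decrease the expectation of a convex function.

By convexity, $\sum_i\mathbb E\langle\rho,W_i\rangle^2\le\sigma_*^2$ for each self-adjoint $\rho$ of trace norm at most one. Cauchy–Schwarz and an expansion in the standard basis give, for real random variables $\gamma_i$,
$$\Big\|\sum_i\mathbb E[\gamma_iW_i]\Big\|\le\sigma_*\Big(\sum_i\mathbb E\gamma_i^2\Big)^{1/2},\qquad\sum_i\mathbb E\|W_i\|_{\rm F}^2\le2d^2\sigma_*^2.\tag{2.1}$$

## 3. Applications

The Gaussian statistics in these examples are computed in [13].

### 3.1. Rademacher covariance matrices: The lower edge

Let $\widehat K=n^{-1}\sum_iw_iw_i^{\mathsf t}$, with $w_i$ independent and uniform on $\{\pm1\}^d$, and let $\varrho=d/n\le1$. For $W_i=(\mathbf I-w_iw_i^{\mathsf t})/n$ we have $R=1/n$, $\phi\le2\sqrt\varrho$ and $\sigma_*^2\le2/n$. Take $\beta=\sqrt\varrho$ in Theorem 1.1 or 1.4. As $n\to\infty$ with $\varrho$ fixed,
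$$\mathbb E\lambda_{\min}(\widehat K)\ge(1-\sqrt\varrho)^2-o(1).$$
This is the Bai–Yin limit [1], whereas (1.1) gives $1-2\sqrt\varrho$. A coefficient below one in front of $\beta^2nR$ would contradict that limit.

### 3.2. Sparse dimension reduction: Injectivity

Let $\Phi$ be the complex SparseStack matrix of [13, Sec. 3.4], with $k\ge d$ rows and $\zeta$ nonzero entries per column. Let $U$ have $d$ orthonormal columns. Then $\mathbf I-U^*\Phi^*\Phi U$ is a sum of $\zeta$ independent centered matrices with $R=1/\zeta$. Its covariance is dominated by that of $k^{-1/2}$ times a GUE matrix. Theorem 1.4 with $\beta_i=\sqrt{d/k}$ gives
$$\mathbb E\sigma_{\min}^2(\Phi U)\ge\big(1-\sqrt{d/k}\big)^2-\sqrt{\frac{\log d}\zeta}-2\Big(\frac{\log d}k\Big)^{1/3}.$$
When $\zeta\gg\log d$, the bound matches the lower edge of a dense Gaussian map. For the two-sided embedding property, see [7].

## 4. Comparison for the upper tail: Proof

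### 4.1. Overview

We multiply the summands by nonnegative random scalars, which preserves one-sided bounds. An exchange argument makes most summands Gaussian, at the price of skewing the remaining multipliers.

The skewed multipliers belong to a family indexed by $t\ge0$. Along this family, an upper quantile of the maximum eigenvalue is nearly convex in $t$, and its slope at infinity is easy to bound. So the skewness can be removed cheaply, and we repeat until no summands are left.

The convexity argument needs a strong upper tail bound. We derive one from a weak form of the theorem itself, and then improve the weak form by iteration.

### 4.2. Background

**Fact 4.1 (Heinävaara [8, Cor. 1.2]).** Let $k$ be even and let $f$ be smooth with $f^{(k)}\ge0$. For self-adjoint $M,H$, the function $x\mapsto\operatorname{Tr}f(M+xH)$ has nonnegative $k$th derivative.

**Fact 4.2 (Freedman [5]).** Let a martingale start at zero and have increments at most $b$. With probability at least $1-e^{-r}$, either its final value is at most $\sqrt{2vr}+br$ or its total conditional variance exceeds $v$.

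We also use Chernoff's bound: a sum of independent variables in $[0,K]$ exceeds twice its mean by more than $Kr$ with probability at most $e^{-r}$.

### 4.3. Step 1: Exchanging most of the summands

**Proposition 4.3 (Exchange).** *Let $q\in(0,1)$. Let $(W_i,\xi_i)_{i\in I}$ and $(W_i,\xi_i')_{i\in I}$ be two families of independent pairs, with bounded nonnegative multipliers. Assume that their conditional laws satisfy*
$$\mathbb E[\xi_i^2h(\xi_i)\mid W_i]\le(1-q)h(0)+q\,\mathbb E[\xi_i'^2h(\xi_i')\mid W_i]\quad\text{for all convex }h.\tag{4.1}$$
*Put $D_i=q^{-1}\mathbb E[\xi_iW_i]-\mathbb E[\xi_i'W_i]$ and $\kappa=2\max_{J\subset I}\|\sum_{i\in J}D_i\|$. Assume that $\kappa=0$, or that $\mathbb P\{\xi_i'=0\}=1/2$ for all $i$.*

*Let $I'$ contain each element of $I$ independently with probability $q$, and set $Y'=X_{I\setminus I'}+\sum_{i\in I'}\xi_i'W_i$. For every real $z$,*
$$\mathbb E\Big(\lambda\big(A+\textstyle\sum_{i\in I}\xi_iW_i\big)-z-\kappa\Big)_+^3\le d\,\mathbb E\big(\lambda(A+Y')-z\big)_+^3.\tag{4.2}$$

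*Proof.* Let $f$ be the convolution of $x_+^3$ with a smooth probability density on $[0,\delta]$, and let $F=\operatorname{Tr}f$. Fix $M$. Taylor's formula gives
$$F(M+xH)=F(M)+x\,\mathrm DF(M)[H]+x^2h_H(x),$$
where $h_H(x)=\int_0^1(1-y)\,\mathrm D^2F(M+xyH)[H,H]\,dy$. By Fact 4.1 with $k=2,4$, the function $h_H$ is nonnegative and convex. Since $X_i$ is symmetric and $h_H(0)$ is quadratic in $H$,
$$\mathbb Eh_{X_i}(1)=\tfrac12\mathbb E[h_{X_i}(1)+h_{X_i}(-1)]\ge\mathbb Eh_{X_i}(0)=\mathbb Eh_{W_i}(0).$$

Let $V_i=X_i$ for $i\notin I'$, and $V_i=\xi_i'W_i+2\cdot\mathbf 1\{\xi_i'=0\}D_i$ for $i\in I'$. Then $\mathbb EV_i=\mathbb E[\xi_iW_i]$, so (4.1) yields $\mathbb EF(M+\xi_iW_i)\le\mathbb EF(M+V_i)$. Replace the summands one at a time, and let $\delta\downarrow0$. Finally, use $\sum V_i\preccurlyeq Y'+\kappa$ and $\lambda(M)_+^3\le\operatorname{Tr}M_+^3\le d\,\lambda(M)_+^3$. ∎

By Jensen's inequality, the proposition applies with $\kappa=0$ to
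$$\xi_i=1,\qquad\xi_i'\sim q^{-1}\operatorname{Bernoulli}(q^2)\ \text{ independent of }W_i.\tag{4.3}$$

### 4.4. Step 2: Admissible multipliers

Through Step 6, we fix $L\ge1$ and $s\ge s_0:=100L^2$. We put $N=e^L$ and $S=C_1(L^7+Ls)$, and we assume
$$W_i\preccurlyeq1,\qquad\sigma_*^2\le S,\qquad\max\{n,d,S\}\le N.\tag{4.4}$$
The large universal constant $C_1$ is chosen in Step 6, and the constants before that point do not depend on it. Since $N\ge C_1$, we may assume that $N$ and $L$ are large.

Suppose $\xi_i'\le K$ with $K\ge1$. By (2.1), the $L^6$ norm of $\lambda(Y')_+$ is at most $CN^{3/2}+nK\le N^2K$. For $z\ge\lambda(A)$, Cauchy–Schwarz bounds the right side of (4.2) by
$$K^3N^7\,\mathbb P\{\lambda(A+Y')>z\}^{1/2}.\tag{4.5}$$

**Definition 4.4.** Let $K\ge2$ and $B\in\{0,S\}$. A family $(\xi_i)_{i\in I}$ is *$K$-admissible with budget $B$* if there are random variables $\alpha_i\in[0,1]$ with the following properties. The triples $(W_i,\xi_i,\alpha_i)$ are independent, $\xi_i\in\{0\}\cup[1,K]$, $\mathbb P\{\xi_i=0\}\ge1/2$, and
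$$\mathbb E[(1-\alpha_i)\xi_i^2\mid W_i]=1,\qquad\sum_{i\in I}\mathbb E[\alpha_i^2\xi_i]\le KB,\qquad\max_{J\subset I}\Big\|\sum_{i\in J}\mathbb E[\xi_iW_i]\Big\|\le KB.$$
The budget is $S$ unless stated otherwise. We write $Y_\xi=\sum_{i\in I}\xi_iW_i$.

Subfamilies remain admissible. Moreover, if $\gamma_i\in[0,1]$ is a function of the $i$th triple, then
$$\textstyle\sum_i\mathbb E\gamma_i^2\le S\quad\text{implies that}\quad((1+\gamma_i)\xi_i)\text{ is }20K\text{-admissible}.\tag{4.6}$$
Indeed, define $1-\alpha_i'=(1-\alpha_i)/(1+\gamma_i)^2$. Then $\alpha_i'\le\alpha_i+2\gamma_i$, so the second quantity in the definition is at most $4KS+16KS$. The third is at most $2KS$ by (2.1).

Our main examples are built as follows. For a real symmetric $2\times2$ matrix $G$, its *spectral law* gives each eigenvalue the probability $\langle u,e_1\rangle^2$, where $u$ is the corresponding unit eigenvector. Set
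$$G_0=\frac15\begin{bmatrix}7&1\\1&7\end{bmatrix}.$$
Its eigenvalues are $6/5$ and $8/5$, and $\|G_0e_1\|^2=2$.

Let $(W_i,v_i)_{i\in I}$ be independent pairs, where $v_i=(a_i,b_i)$ has nonnegative entries and $\|v_i\|\le1$. Given these pairs, draw $\zeta_i(t)$ independently from the spectral laws of
$$G_i(t)=G_0+tv_iv_i^{\mathsf t},\qquad t\ge0.$$
With independent fair Bernoulli variables $\chi_i$, put $\xi_i(t)=\chi_i\zeta_i(t)$ and $Y_I(t)=\sum_{i\in I}\xi_i(t)W_i$. We call this family a *ray of weight* $w=\sum_{i\in I}\mathbb Ea_i^2$. The law of $Y_I(0)$ does not depend on the $v_i$.

**Lemma 4.5 (Rays are admissible).** *If $w\le S$, then $(\xi_i(t))$ is $2(1+t)$-admissible. At $t=0$ the budget is zero.*

*Proof.* Condition on $(W_i,v_i)$ and drop the index. Let $\zeta_\pm,u_\pm$ be the eigenpairs of $G(t)$, so $\zeta_\pm\in[1,2+t]$. Define $\gamma_\pm$ by $\gamma_\pm\zeta_\pm\langle u_\pm,e_1\rangle=ta\langle u_\pm,v\rangle$. Since $G_0e_1=G(t)e_1-tav$ and $tvv^{\mathsf t}\preccurlyeq G(t)$,
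$$\mathbb E(1-\gamma)^2\zeta^2=2\le\mathbb E\zeta^2,\qquad\mathbb E\gamma^2\zeta=t^2a^2\langle v,G(t)^{-1}v\rangle\le ta^2.$$
Hence $\alpha=\theta\min\{1,2|\gamma|\}$ satisfies $\mathbb E(1-\alpha)\zeta^2=2$ for some $\theta\in[0,1]$, and $\sum_i\mathbb E[\alpha_i^2\xi_i]\le2tw$. Finally, $\mathbb E[\xi_i(t)W_i]=\frac t2\mathbb E[a_i^2W_i]$. By (2.1), the partial sums of these means have norm at most $t\sqrt{Sw}/2$. ∎

**Lemma 4.6 (Moment matching).** *Let $0<q\le1/8$, $x\ge1$ and $1\le m\le1+q/2$. Put $D=2(m-1)/q$. There is a vector $v=(a,b)$ with nonnegative entries such that, for $\zeta$ with the spectral law of $G_0+vv^{\mathsf t}$,*
$$m\,h(x)\le(1-q)h(0)+\tfrac q2\,\mathbb E[\zeta^2h(\zeta)]\quad\text{for all convex }h,$$
*and*
$$\|v\|^2\le\frac{54x}q,\qquad\frac q2a^2\le\frac{(1+7D)^2}{1-3q}\cdot\frac{(m-1)^2}{4x}.$$

*Proof.* Put $G=G_0+vv^{\mathsf t}$ and $y=Ge_1=(\frac75+a^2,\frac15+ab)$. By Jensen's inequality, the first claim follows from
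$$\mathbb E\zeta^2=\|y\|^2=2+D,\qquad\mathbb E\zeta^3=\langle y,G_0y\rangle+\langle v,y\rangle^2=2mx/q.$$
For each $b\ge0$, the first equation has a unique solution $a\ge0$, which is continuous in $b$. It satisfies $\frac{14}5a^2+\frac25ab\le D\le1$. At $b=0$ the third moment is at most $6<2mx/q$. It tends to infinity with $b$, because $\langle v,y\rangle\ge\|v\|/5$. Take the least $b$ that solves the second equation. Then $\|v\|^2\le50mx/q$.

Next, $a\|v\|\le5D/2$, so $2a\langle v,y\rangle=D+a^2\|v\|^2\le D(1+7D)$. Also $\langle v,y\rangle^2\ge2x/q-5\ge(1-3q)2x/q$. These two bounds give the estimate for $a$. ∎

### 4.5. Step 3: Upper tails from a weak comparison

Let $\mathsf H(c,u)$ be the following statement: for all $I$, $A$, $K$ and all $K$-admissible families on $I$,
$$\mathbb P\{\lambda(A+Y_\xi)>\mu_I(A)+cK\}\le e^{-u}.$$
Since $Y_\xi\preccurlyeq nK$, the statement $\mathsf H(N,2s)$ is true. In Steps 3–6 we assume $\mathsf H(c,u)$ with $c\ge S$ and $s\le u\le2s$. For a large universal $C_0$, put
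$$\Delta(r)=C_0\,c\sqrt{Lr/S},\qquad\Delta=\Delta(s_0),\qquad p_0=N^2e^{-s_0}.$$
Note that $\Delta\ge\sqrt{2SLs_0}\ge s_0$.

**Proposition 4.7 (Upper tail).** *Let $\xi$ be $K$-admissible on $I$. Suppose $z\ge\mu_I(A)$ and $\mathbb P\{\lambda(A+Y_\xi)>z\}\le1/N$. For $0<r\le u$,*
$$\mathbb P\{\lambda(A+Y_\xi)>z+K\Delta(r)\}\le N^2e^{-r}.$$

*Proof.* Let $F=\max\{\lambda,z\}$ and $U=A+Y_\xi$. Then $\mathbb EF(U)\le z+K$. Reveal the triples in a uniformly random order, and consider the Doob martingale of $F(U)$. At a given stage, let $J$ be the set of unrevealed indices and $A'=A+\sum_{i\in I\setminus J}\xi_iW_i$. Call the stage *good* if $\mu_J(A')\le z+3cK$.

*Most stages are good.* Condition on $J$. At a bad stage, Fact 2.1 gives $\lambda(A'+X_J)>z+2cK$ with conditional probability at least $1/2$. On the other hand, $\mu_{I\setminus J}(A+X_J)$ has mean $\mu_I(A)\le z$, so it exceeds $z+cK$ with probability at most $e^{-u}$. Applying $\mathsf H(c,u)$ given $X_J$, we get $\mathbb P\{\lambda(A'+X_J)>z+2cK\}\le2e^{-u}$. Thus each stage is bad with probability at most $4e^{-u}$.

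*The increments.* Expectations are now conditional on the current stage. Choose a subgradient $\rho(U)$ of $F$, equal to zero or to a rank-one projection, as a measurable function of $U$. For $i\in J$, let $\omega_i$ denote the $i$th triple, and put
$$h_i=\mathbb E[F(U)-F(U-\xi_iW_i)\mid\omega_i],\qquad g_i=\mathbb E[\xi_i\langle\rho(U),W_i\rangle\mid\omega_i],$$
$$\rho_i=\mathbb E\rho(U-\xi_iW_i)=\mathbb E[\rho(U)\mid\xi_i=0].$$
If $i$ is revealed next, the increment is $h_i-\mathbb Eh_i$. By convexity,
$$\xi_i\langle\rho_i,W_i\rangle\le h_i\le g_i\le K.$$
Since $\mathbb E[\xi_iW_i]=-\mathbb E[(K-\xi_i)W_i]\succcurlyeq-K$, the increment is at most $2K$.

The function $Q_i(\rho)=\mathbb E\langle\rho,W_i\rangle^2$ is convex and nonnegative. As $\mathbb P\{\xi_i=0\}\ge1/2$, we have $Q_i(\rho_i)\le2\,\mathbb EQ_i(\rho(U))$. Therefore
$$\sum_{i\in J}\mathbb Eh_i^2\le V+2K^2S,\qquad V:=\sum_{i\in J}\mathbb E(g_i)_+^2.$$

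*The variance at a good stage.* Suppose $V>K^2S$. Set $\gamma_i=(g_i)_+\sqrt{S/V}\le1$ and $U'=A'+\sum_{i\in J}(1+\gamma_i)\xi_iW_i$. By convexity,
$$\mathbb EF(U')\ge\mathbb EF(U)+\sum_i\mathbb E[\gamma_ig_i]\ge z+\sqrt{SV}.$$
By (4.6) and $\mathsf H(c,u)$,
$$\mathbb EF(U')\le z+3cK+20cK+2Kne^{-u}\le z+24cK.$$
Thus $V\le Cc^2K^2/S$. This also holds when $V\le K^2S$, because $c\ge S$.

The next index is uniform on $J$, so the conditional variance at a good stage is at most $Cc^2K^2/(S|J|)$. If every stage is good, these variances sum to at most $Cc^2K^2L/S$. Fact 4.2 now gives the claim, with failure probability $e^{-r}+4ne^{-u}$. ∎

### 4.6. Step 4: Approximate convexity along a ray

The next result says that a line lying above the spectrum, with a margin that grows on both sides of a point, cannot be close to the spectrum at that point.

**Proposition 4.8 (No interior contact).** *Fix a ray, $t_*\in[N^{-3},N]$ and $\eta\ge1$. For $|x|\le1$, write $t=t_*(1+x/2)$. Let $\ell(x)\ge\lambda(A)$ be affine with $|\ell'|\le N^2\eta$, and put*
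$$H(x)=\eta^{-1}\big(\ell(x)-A-Y_I(t)\big).$$
*Suppose that $\mathbb P\{\lambda_{\min}(H(x))<1+10^9x^2\}\le p_0$ for all $|x|\le1$. Then $\mathbb P\{\lambda_{\min}(H(0))\le3\}\le1/N$.*

*Proof.* *An affine operator model.* Let $\mathcal E=\{\sum\|W_i\|\le N^4\}$. By (2.1), $\mathbb P(\mathcal E^c)\le2N^{-4}$. Consider square-integrable functions of $(W_i,v_i,\chi_i)_{i\in I}$ that are supported on $\mathcal E$ and take values in $\mathbb C^{d\times d}\otimes(\mathbb C^2)^{\otimes I}$. The first factor carries the Frobenius norm, and matrices act on it by left multiplication. Let $G_i(t)$ act on the $i$th copy of $\mathbb C^2$, and define
$$\mathcal H(x)=\eta^{-1}\Big(\ell(x)-A-\sum_{i\in I}\chi_iW_i\otimes G_i(t)\Big),\qquad\Omega=\mathbf 1_{\mathcal E}\,d^{-1/2}\mathbf I\otimes e_1^{\otimes I}.$$
The family $\mathcal H(x)$ is affine in $x$, with $\|\mathcal H'\|\le N^6$ and $\mathcal H(x)\succcurlyeq-N^3$. Diagonalizing the $G_i(t)$ shows that
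$$\langle\Omega,g(\mathcal H(x))\Omega\rangle=\mathbb E\big[\mathbf 1_{\mathcal E}\,d^{-1}\operatorname{Tr}g(H(x))\big].\tag{4.7}$$

Let $\Pi(x)$ be the spectral projection of $\mathcal H(x)$ onto $(-\infty,1)$. Then $\|\Pi(x)\Omega\|\le\sqrt{p_0}$. We claim that
$$\|\Pi(x_0)\,g(\mathcal H(x))\Omega\|\le2\sqrt{p_0}\quad\text{if }|g|\le1\text{ and }|x-x_0|\le N^{-7}.\tag{4.8}$$

To see this, let $u_\pm(x)$ be the eigenvectors of one $G_i(t)$, and let $c_\pm(x)=|\langle u_\pm(x),e_1\rangle|$. The off-diagonal entry of $G_i(t)$ is at least $1/5$, and its eigenvalue gap lies in $[2/5,2N]$. Hence $c_\pm\ge1/(10N)$, and the eigenvectors rotate at speed at most $5/2$ in $t$. For each sign $\sigma$, it follows that
$$\sum_{\sigma'}|\langle u_\sigma(x_0),u_{\sigma'}(x)\rangle|\,c_{\sigma'}(x)\le c_\sigma(x_0)+4N^{-6}\le(1+40N^{-5})\,c_\sigma(x_0).$$
In the product eigenbasis at $x$, the component of $g(\mathcal H(x))\Omega$ indexed by $(\sigma_i)$ has norm at most $\prod_ic_{i,\sigma_i}(x)$. In the basis at $x_0$, the component with this index therefore has norm at most $2\prod_ic_{i,\sigma_i}(x_0)$. The projection $\Pi(x_0)$ is block diagonal in the latter basis, and it vanishes on blocks where $H(x_0)\succcurlyeq1$. This proves (4.8).

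*Local positivity of even derivatives.* For $y\ge0$, define
$$g_y(h)=\frac{\mathbf 1\{h\ge1\}}{h+y},\qquad M_y(x)=\langle\Omega,g_y(\mathcal H(x))\Omega\rangle\in[0,1].$$
Fix $x_0$, and let $\mathcal P=(1-\mathcal H(x_0))_+$, so $\|\mathcal P\|\le2N^3$. For $|x-x_0|\le N^{-7}$, the operator $\mathcal K(x)=\mathcal H(x)+\mathcal P+y$ is at least $1/2$. The function $\widetilde M(x)=\langle\Omega,\mathcal K(x)^{-1}\Omega\rangle$ satisfies
$$\widetilde M^{(2j)}=(2j)!\,\big\|(\mathcal K^{-1/2}\mathcal H'\mathcal K^{-1/2})^j\mathcal K^{-1/2}\Omega\big\|^2\ge0.$$
For $\psi=g_y(\mathcal H(x))\Omega$, we have $\Omega-\mathcal K\psi=\Pi(x)\Omega-\mathcal P\psi$. So (4.8) gives $|M_y-\widetilde M|\le N^4\sqrt{p_0}$ on this window.

*Divided differences.* Choose an odd integer $k\in[3L,3L+2]$. Take the grid $\delta\mathbb Z\cap[-1,1]$, where $\delta\in[N^{-9},N^{-8}]$ and $1/(2000k\delta)$ is an integer. Any $k+2$ consecutive nodes lie in one window. The divided difference of $M_y$ on these nodes has even order, so it is at least
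$$-2N^4\delta^{-k-1}\sqrt{p_0}\ge-1/(2k+2).$$
Consequently, the order-$k$ differences on consecutive nodes decrease by at most $\delta/2$ with each step to the right. Over the whole grid they decrease by at most $1$.

Every order-$k$ difference on grid nodes is a convex combination of the consecutive ones within its span. This follows by repeated use of the identity
$$[x_0,\dots,x_k]=\frac{x'-x_0}{x_k-x_0}[x_0,\dots,x_{k-1},x']+\frac{x_k-x'}{x_k-x_0}[x',x_1,\dots,x_k],\qquad x_0<x'<x_k.$$
On the nodes $(k+j)/(2k)$, $0\le j\le k$, the divided difference of $M_y$ has modulus at most $(4k)^k/k!\le11^k$. The same holds on their negatives. The nodes $0$ and $x_j=(k+j)/(2000k)$, $1\le j\le k$, lie between these two groups. Hence
$$\big|[0,x_1,\dots,x_k]M_y\big|\le11^k+1\le12^k.\tag{4.9}$$

*Extrapolation.* Let $f(h)=\mathbf 1\{h\ge1\}\prod_{j=0}^k(h+j/k)^{-1}$ and $F(x)=\langle\Omega,f(\mathcal H(x))\Omega\rangle$. By partial fractions, $f$ is a linear combination of the $g_{j/k}$ whose coefficients have total modulus $(2k)^k/k!\le6^k$. So (4.9) gives $|[0,x_1,\dots,x_k]F|\le72^k$.

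Since $10^9x_j^2\ge250$, the hypothesis gives $F(x_j)\le250^{-k}+p_0$. The Lagrange polynomials for $x_1,\dots,x_k$, evaluated at zero, have total modulus at most $(4k)^{k-1}/(k-1)!\le11^k$. The interpolation formula with remainder yields
$$F(0)\le11^k(250^{-k}+p_0)+72^k\,1000^{-k}\le3(0.072)^k.$$
On $[1,3]$ we have $f\ge4^{-k-1}$. By (4.7),
$$\mathbb P\{\lambda_{\min}(H(0))\le3\}\le2N^{-4}+p_0+12d\,(0.288)^k\le1/N.\qquad∎$$

### 4.7. Step 5: Comparison along a ray

**Proposition 4.9 (Removing skewness).** *Consider a ray of weight $w\le S$. Suppose $z\ge\mu_I(A)$ and $\mathbb P\{\lambda(A+Y_I(0))>z\}\le1/N$. For every $t\ge1$,*
$$\mathbb P\{\lambda(A+Y_I(t))>z+tw/2+CtL\Delta\}\le p_0.$$

*Proof.* Let $Q(t)$ be the least number $Q\ge z$ with $\mathbb P\{\lambda(A+Y_I(t))>Q\}\le1/N$. Lemma 4.5 and Proposition 4.7 give
$$\mathbb P\{\lambda(A+Y_I(t))>Q(t)+2(1+t)\Delta\}\le p_0.\tag{4.10}$$
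It is therefore enough to bound $Q$.

*Small $t$.* Let $t\le N^{-3}$. We can couple $\zeta_i(t)$ and $\zeta_i(0)$ to select the same eigenvalue branch for all $i$, except with probability $3nt$. On that event $Y_I(t)\preccurlyeq Y_I(0)+nt$. Then (4.10) at $t=0$ gives $Q(t)\le z+3\Delta$.

*Large $t$.* Let $t\ge N$. We have $Y_I(t)\preccurlyeq\sum\xi_i(t)$. The terms lie in $[0,2t]$, and their total mean is at most $n+tw/2$. Fact 4.2 gives
$$Q(t)\le z+t\big(w/2+C\sqrt{SL}\big)\le z+t(w/2+\Delta).$$

*Intermediate $t$.* On $[N^{-3}/2,2N]$, define the concave barrier
$$\Gamma(t)=z+tw/2+\Lambda\Delta\big(\log(N^4t)+t\log(N^2/t)\big),\qquad\Lambda=54\cdot10^9.$$
The bracket is at least $1+t$, and $\Gamma''(t)=-\Lambda\Delta(1+t)/t^2$. We claim that $Q\le\Gamma$.

Otherwise $D=\sup(Q-\Gamma)$ is positive and finite. Choose $t_*$ with $Q(t_*)-\Gamma(t_*)>\max\{0,D-\Delta\}$. The two cases above force $t_*\in[N^{-3},N]$. Put $\eta=3(1+t_*)\Delta$, and let $\ell$ be the tangent line to $\Gamma+D+2\eta$ at $t_*$. For $t=t_*(1+x/2)$ with $|x|\le1$, the formula for $\Gamma''$ gives
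$$\ell(x)\ge\Gamma(t)+D+2\eta+10^9\eta x^2\ge Q(t)+2(1+t)\Delta+\eta(1+10^9x^2).$$
Also $|\ell'(x)|\le(S+2\Lambda L)\eta\le N^2\eta$. By (4.10), Proposition 4.8 applies. Since $\ell(0)-3\eta\ge z$, it yields
$$Q(t_*)\le\ell(0)-3\eta=\Gamma(t_*)+D-\eta.$$
This contradicts the choice of $t_*$. Finally, $\Gamma(t)\le z+tw/2+CtL\Delta$ for $1\le t\le N$. ∎

### 4.8. Step 6: Improving the weak comparison

Let $E(k)$ be the least $E\ge0$ such that $\mathbb P\{\lambda(A+Y_I(0))>\mu_I(A)+E\}\le1/N$ for all $A$ and all $|I|\le k$. Clearly $E(k)\le2k$.

**Proposition 4.10 (Halving).** *Let $\xi$ be $K$-admissible with budget $B$ on $I$, where $|I|\le k$ and $k\ge4s_0$. Then*
$$\mathbb P\{\lambda(A+Y_\xi)>\mu_I(A)+E(k/2)+CK(L\Delta+B)\}\le1/N.$$

*Proof.* When $\alpha_i>1/32$, replace $\xi_i$ by zero with probability $\alpha_i$. Call the resulting multipliers $\hat\xi_i$. Then $\sum\mathbb E(\xi_i-\hat\xi_i)\le32KB$. By Chernoff's bound,
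$$Y_\xi\preccurlyeq Y_{\hat\xi}+64KB+Ks_0\tag{4.11}$$
except with probability $e^{-s_0}$. By (2.1), and since $B\in\{0,S\}$, all partial sums of $\mathbb E[\hat\xi_iW_i]$ have norm at most $7KB$.

Given $W_i$, draw $(x,\alpha)$ from the conditional law of $(\xi_i,\alpha_i)$ weighted by $(1-\alpha_i)\xi_i^2$. This is a probability law, and $1\le x\le K$. Set $m=(1-\alpha)^{-1}$ if $\alpha\le1/32$, and $m=1$ otherwise. For every $h$,
$$\mathbb E[\hat\xi_i^2h(\hat\xi_i)\mid W_i]=\mathbb E[m\,h(x)\mid W_i].$$
Apply Lemma 4.6 with $q=1/8$, and write the resulting vector as $\sqrt T\,v_i$, where $T=CK$. For a large enough constant, $\|v_i\|\le1$ and
$$w=\sum_i\mathbb Ea_i^2\le\frac{C'}T\sum_i\mathbb E[\alpha_i^2\xi_i]\le B.$$
We have constructed a ray for which $\hat\xi_i$ and $\xi_i'=\xi_i(T)$ satisfy (4.1). The shift in Proposition 4.3 satisfies $\kappa\le CKB$.

Put $A'=A+X_{I\setminus I'}$, so that $A+Y'=A'+Y_{I'}(T)$. By Chernoff's bound and Fact 2.1, except with probability $2e^{-s_0}$,
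$$|I'|\le k/2\qquad\text{and}\qquad\mu_{I'}(A')\le\mu_I(A)+\Delta.$$
Condition on such $I'$ and $A'$, and apply Proposition 4.9 with $z=\mu_{I'}(A')+E(k/2)$. We obtain
$$\mathbb P\{\lambda(A+Y')>\mu_I(A)+E(k/2)+CK(L\Delta+B)\}\le2p_0.$$
Now use (4.2), (4.5) and Markov's inequality at level $K$. They transfer this bound to $Y_{\hat\xi}$, with failure probability $CN^7\sqrt{p_0}$. Combine with (4.11). ∎

The multipliers $\xi_i(0)$ have budget zero. Hence $E(k)\le E(k/2)+CL\Delta$ for $k\ge4s_0$, and so $E(n)\le CL^2\Delta$. Apply Proposition 4.10 to an arbitrary admissible family, and then Proposition 4.7 with $r=u$. This shows that $\mathsf H(c,u)$ implies $\mathsf H(c',u-2L)$, where
$$c'=C(L^2\Delta+S)+\Delta(u)\le C\,C_1^{-1/2}c+CS.$$
Fix $C_1$ so large that $c'\le c/2+CS$. Start from $\mathsf H(N,2s)$ and iterate at most $2L$ times. Since $4L^2\le s$, we conclude that
$$\mathsf H(CS,s)\ \text{holds}.\tag{4.12}$$

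Finally, use the exchange (4.3) with $q=1/2$. Its multipliers $\xi_i'$ are 2-admissible. By (4.12) and Fact 2.1, $\lambda(A+Y')\le\mathbb E\lambda(Z)+CS$ except with probability $2e^{-s}$. Then (4.2) and (4.5) give, under the assumptions (4.4),
$$\mathbb P\{\lambda(Y)>\mathbb E\lambda(Z)+CS\}\le12N^7e^{-s/2}\le e^{-s/4}.\tag{4.13}$$

### 4.9. Step 7: Grouping and truncation

Let $V_j$ be independent centered matrices whose sum has weak variance $\sigma_*^2$. For a level $b>0$, let $\mathcal B_j=\{\lambda(V_j)>b\}$, and put
$$\bar V_j=V_j\mathbf 1_{\mathcal B_j^c}+\mathbb E[V_j\mathbf 1_{\mathcal B_j}],\qquad\Xi=\sum_j\lambda(V_j)\mathbf 1_{\mathcal B_j}.$$
Each $\bar V_j$ is centered, and its covariance is at most that of $V_j$. By (2.1),
$$\bar V_j\preccurlyeq b+\mathbb E\Xi,\qquad\sum_jV_j\preccurlyeq\sum_j\bar V_j+\Xi+\sigma_*\Big(\sum_j\mathbb P(\mathcal B_j)\Big)^{1/2}.\tag{4.14}$$

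*Proof of Theorem 1.2.* Set $L=C_2\log(d+r)$ and $s=s_0+4r+4$. Then $S\le C\tau$. Put $D=2d^2S$, and choose the universal constant $C_2$ so that $N\ge D^2+1$. Rescale so that $\max\{R,\sigma_*/\sqrt S\}=1$.

The weights $\mathbb E\|W_i\|_{\rm F}^2$ sum to at most $D$. Put each summand of weight above $1/D$ in its own group. Pack the others into groups of weight at most $2/D$, all but one of weight at least $1/D$. There are at most $D^2+1$ groups. Let $V_j$ be their sums, and take $b=6$.

A singleton satisfies $\lambda(V_j)\le1$. For any other group, the matrix Bennett inequality [12, Thm. 6.1] gives
$$\mathbb P\{\lambda(V_j)\ge t\}\le d\big(e\|\mathbb EV_j^2\|/t\big)^t\le dD^{-t}\qquad(t\ge6).$$
Since $D\ge d$ is large, $\sum_j\mathbb E[e^{\lambda(V_j)}\mathbf 1_{\mathcal B_j}]\le1$. Thus $\sum\mathbb P(\mathcal B_j)\le1$, $\mathbb E\Xi\le1$ and $\mathbb Ee^\Xi\le e$.

The matrices $\bar V_j/7$ satisfy (4.4). Combine (4.13), Fact 2.2, (4.14) and $\mathbb P\{\Xi>r+2\}\le e^{-r-1}$. We get $\lambda(Y)\le\mathbb E\lambda(Z)+CS$ except with probability $2e^{-r-1}$. Undo the scaling. ∎

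*Proof of Corollary 1.3.* Since $\tau\le C(1+r)^2\log^7d$, integrating the tail bound proves (a) for bounded summands, with $R$ in place of $M$. In general, apply (4.14) with $V_i=W_i$ and $b=2M$. With probability at least $1/2$, none of the events $\mathcal B_j$ occurs. By independence,
$$\mathbb E\Xi\le2\sum_i\mathbb E\big[\lambda(W_i)\mathbf 1\{\text{only }\mathcal B_i\text{ occurs}\}\big]\le2M.$$
So $\sum\mathbb P(\mathcal B_i)\le1$ and $\bar V_i\preccurlyeq4M$. The bounded case and Fact 2.2 give (a).

For (b), let $\ell=\log(4d)$. If $n\le\ell^{14}$, use $\lambda(Y)\le\lambda(A)+nR$. Otherwise make the exchange (4.3) with $q=\ell^{-7}$. Given $I'$, the non-Gaussian part of $Y'$ has the covariance of $X_{I'}$, with weak variance $\sigma_*^2|I'|/n$. Its summands are bounded above by $R/q$.

Apply Chernoff's bound to $|I'|$, Fact 2.1 to $\mu_{I'}(A+X_{I\setminus I'})$, and Theorem 1.2 to the non-Gaussian part, each at level $r+\log d$. Except with probability $3e^{-r}/d$,
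$$\lambda(A+Y')\le\mathbb E\lambda(Z)+\sigma_*\sqrt{2\log d}+C(\sigma_*+R\ell^{14})(1+r)^2.$$
Let $z$ be the right side at $r=0$. Then the right side of (4.2) is at most $C(\sigma_*+R\ell^{14})^3$, which proves (b). ∎

## 5. Comparison with the contracted proxy: Proof

### 5.1. Proof of Theorem 1.4

For $\theta>0$, let $\rho=e^{\theta Y}/\operatorname{Tr}e^{\theta Y}$ and $\psi=\rho^{1/2}$. We regard $\psi$ as a unit vector for the inner product $\langle f,g\rangle=\mathbb E\operatorname{Tr}f^*g$. The entropy of $\rho$ is at most $\log d$, so
$$\mathbb E\lambda(Y)\le\langle\psi,Y\psi\rangle+\theta^{-1}\log d.\tag{5.1}$$
Let $\psi_i^0$ be the average of $\psi$ over $W_i$. Put $\psi_i^1=\psi-\psi_i^0$ and $\mathcal N=\sum_i\|\psi_i^1\|^2$.

*Step 1: Sensitivity.* Let $\rho'$ be obtained by replacing $W_i$ with an independent copy $W_i'$. Apply $(\sqrt x-\sqrt y)^2\le\frac14(x-y)\log(x/y)$ to pairs of eigenvalues of $\rho$ and $\rho'$. This gives
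$$\|\psi_i^1\|^2=\tfrac12\mathbb E\|\rho^{1/2}-\rho'^{1/2}\|_{\rm F}^2\le\tfrac\theta8\,\mathbb E\operatorname{Tr}[(\rho-\rho')(W_i-W_i')]=\tfrac\theta4\,\mathbb E\operatorname{Tr}[\rho W_i].$$
Hence $\mathcal N\le\theta\phi_Y/4$.

*Step 2: Contraction.* Set $c_i=2\operatorname{Re}\langle W_i\psi_i^0,\psi_i^1\rangle$. Since $W_i$ is centered, $\langle\psi,W_i\psi\rangle=c_i+\langle\psi_i^1,W_i\psi_i^1\rangle$. Test the inequality $W_i\preccurlyeq B_i$ on the vector $\beta_i\psi_i^0+\psi_i^1$. Using $0\preccurlyeq B_i\preccurlyeq R$, we get
$$\beta_ic_i+\langle\psi_i^1,W_i\psi_i^1\rangle\le\beta_i^2\langle\psi,B_i\psi\rangle+R\|\psi_i^1\|^2.$$
With $A_\beta=A+\sum\beta_i^2B_i$, it follows that
$$\langle\psi,Y\psi\rangle\le\langle\psi,A_\beta\psi\rangle+\sum_i(1-\beta_i)c_i+R\mathcal N.\tag{5.2}$$

*Step 3: Gaussian substitution.* For each $i$, choose a real orthonormal basis, containing $1$, for the square-integrable functions of $W_i$. Send $1$ to $1$, and send the other basis functions to independent standard normal variables. The tensor product of these maps is an isometry $\mathcal J$, which we apply entrywise. We may take $X_i=\mathcal JW_i$.

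Put $\Psi=\mathcal J\psi$. In the $i$th block of normal variables, $\mathcal J\psi_i^0$ is constant and $\mathcal J\psi_i^1$ is linear. Also $X_i\mathcal J\psi_i^0=\mathcal J(W_i\psi_i^0)$. Odd Gaussian moments vanish, so
$$\langle\Psi,X_i\Psi\rangle=c_i,\qquad\mathbb E\|\nabla\Psi\|_{\rm F}^2=\mathcal N.$$
The first two terms on the right of (5.2) therefore equal $\langle\Psi,Z_\beta\Psi\rangle$, where $Z_\beta=A_\beta+\sum(1-\beta_i)X_i$.

Gross's inequality $\operatorname{Ent}(f^2)\le2\,\mathbb E\|\nabla f\|^2$ [6] shows that the probability density $\|\Psi\|_{\rm F}^2$ has entropy at most $2\mathcal N$. The variational formula for entropy and Fact 2.1 give
$$\langle\Psi,Z_\beta\Psi\rangle\le\mathbb E\big[\|\Psi\|_{\rm F}^2\,\lambda(Z_\beta)\big]\le\mathbb E\lambda(Z_\beta)+2\sigma_*\sqrt{\mathcal N}.$$
Together with (5.1) and (5.2), this yields
$$\mathbb E\lambda(Y)-\mathbb E\lambda(Z_\beta)\le\theta^{-1}\log d+\theta R\phi_Y/4+\sigma_*\sqrt{\theta\phi_Y}.$$
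Choose $\theta^{-1}=\frac12(R\phi_Y/\log d)^{1/2}+(\sigma_*^2\phi_Y/\log^2d)^{1/3}$, or let $\theta\to\infty$ if $\phi_Y=0$. ∎

### 5.2. Proof of Theorem 1.1

Write $\mu_\beta=\mathbb E\lambda(A+(1-\beta)X)$. It suffices to treat small $\varepsilon$ and to obtain the coefficient $1+C\varepsilon$. We may assume $R,\sigma_*>0$.

*Step 1: Reductions.* Merge the summands into blocks of size at most $\lceil\sigma_*/R\rceil$. The new bound $R'=R\lceil\sigma_*/R\rceil$ lies in $[\sigma_*,\sigma_*+R]$, and the number of blocks $n'$ satisfies $n'R'\le nR+R'$. After rescaling, we may therefore assume $R=1$ and $\sigma_*\le1$.

By (2.1), $\phi^2\le2d^2$. If $n\ge d^2$, then $\mu_0\le\mu_\beta+\beta\phi\le\mu_\beta+\beta^2n+1/2$, and Corollary 1.3(a) finishes the proof. So assume $n\le d^2$.

*Step 2: The case $\beta\ge\varepsilon^2$.* Apply Theorem 1.4 with $B_i=\mathbf I$ and $\phi_Y\le n$. Its error is at most
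$$C\sqrt{n\log d}\le\varepsilon^5n+C\varepsilon^{-5}\log d\le\varepsilon\beta^2n+C\varepsilon^{-5}\log d.$$

*Step 3: The case $\beta<\varepsilon^2$.* We apply Section 4 to the summands $(1-\beta)W_i$. For these summands, $Y$ corresponds to the constant multiplier $x=(1-\beta)^{-1}$. Take $L=C\log d$ and $s=s_0+\beta^2n$, so that (4.4) holds. By (4.12), we may use $c=CS$. Then
$$L\Delta\le C\big(L^6+L^3\beta\sqrt n\big).$$

Apply Lemma 4.6 with $q=\varepsilon$ and $m=x^2$, so that $D\le5\varepsilon$. It provides a deterministic vector $v=(a,b)$ with
$$\|v\|^2\le T:=60/\varepsilon,\qquad qa^2/2\le(1+C\varepsilon)\beta^2.$$
Consider the ray with $v_i=v/\sqrt T$. On a set $I'$, its weight is $|I'|a^2/T\le\beta^2n\le S$. Proposition 4.3 applies to $\xi_i=x$ and $\xi_i'=\xi_i(T)$, with $\kappa=0$.

Write $A+Y'=A'+Y_{I'}(T)$ as before. By Facts 2.1 and 4.2, except with probability $2e^{-s_0}$,
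$$\mu_{I'}(A')\le\mu_\beta+\sqrt{2s_0},\qquad|I'|\le(1+\varepsilon)qn+Cs_0/\varepsilon.$$
Given $I'$, the sum $Y_{I'}(0)$ is centered and has the covariance of its Gaussian counterpart. Its summands are bounded above by 2. So Theorem 1.2 verifies the hypothesis of Proposition 4.9 with $z=\mu_{I'}(A')+CL^7$. Except with total probability $2p_0$,
$$\begin{aligned}\lambda(A+Y')&\le\mu_\beta+CL^7+\tfrac12|I'|a^2+CTL\Delta\\&\le\mu_\beta+(1+C\varepsilon)\beta^2n+C\varepsilon^{-3}L^7=:z'.\end{aligned}$$
By (4.2) and (4.5), $\mathbb E(\lambda(Y)-z')_+^3\le CT^3N^7\sqrt{p_0}\le T^3$. Hence $\mathbb E\lambda(Y)\le z'+T$, which is the required bound. ∎

## References

1. Z. D. Bai and Y. Q. Yin. Limit of the smallest eigenvalue of a large dimensional sample covariance matrix. *Ann. Probab.* 21 (1993).
2. A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti and R. Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982 (2026).
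3. R. P. Boas. Signs of derivatives and analytic behavior. *Amer. Math. Monthly* 78 (1971).
4. T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. *Geom. Funct. Anal.* 34 (2024).
5. D. A. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3 (1975).
6. L. Gross. Logarithmic Sobolev inequalities. *Amer. J. Math.* 97 (1975).
7. D. Heidary. SparseStack is an optimal oblivious subspace embedding. arXiv:2609.02978 (2026).
8. O. Heinävaara. Tracial joint spectral measures. *Invent. Math.* (2025); arXiv:2310.03227.
9. P.-A. Meyer. *Quantum Probability for Probabilists.* Lecture Notes in Math. 1538, Springer (1993).
10. E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171 (2010).
11. H. R. Stahl. Proof of the BMV conjecture. *Acta Math.* 211 (2013).
12. J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).
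13. J. A. Tropp. Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365 (2026).
14. J. A. Tropp. Comparison theorems for the minimum eigenvalue of a random positive-semidefinite matrix. Companion paper to [13].
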